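\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cov}{\mathcal{S}}
\newcommand{\Ca}{C^\alpha_b}
\newcommand{\scalar}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of H\"older regularity of the densities]
  {A short proof of H\"older regularity of the densities
   for the stochastic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
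\subjclass[2020]{Primary 76M35; Secondary 60H15, 60G30, 35Q30}
\keywords{Stochastic Navier--Stokes equations, densities, It\^o processes,
  heat kernel.}
\begin{abstract}
  We give a short proof of a theorem of Romito: finite dimensional
  projections of weak solutions of the three dimensional Navier--Stokes
  equations with additive Gaussian noise have bounded, H\"older continuous
  densities. We obtain the same exponents and the same rate at the initial
  time, without assuming that the noise is diagonal or that the Galerkin
  systems are hypoelliptic.

  The argument uses It\^o's formula for the backward heat kernel and
  H\"older's inequality. A single estimate gives existence, boundedness and
  H\"older continuity of the density.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the law of finitely many Fourier modes of a solution of
\begin{equation}\label{e:nse}
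  \begin{cases}
    \dot u-\nu\Delta u+(u\cdot\nabla)u+\nabla P=\dot\eta,\\
    \nabla\cdot u=0,
  \end{cases}
\end{equation}
on the three dimensional torus. Here $u$ and $P$ are velocity and pressure,
$\nu>0$ is the viscosity, and $\dot\eta$ is a Gaussian force, white in time.
In dimension two the regularity of such laws can be studied by Malliavin
calculus~\cite{MatPar2006}. In dimension three the energy estimates do not
control the linearised equation, and other methods are needed.
\medskip

Debussche and Romito~\cite{DebRom2014}, extending an idea of Fournier and
Printems~\cite{FouPri2010}, proved that the projection on a $d$ dimensional
subspace directly forced by the noise has a density in a Besov space modelled
on $L^1$. Romito~\cite[Theorem~2.4]{Rom2016} then proved that the density is
bounded and H\"older continuous of every order $\alpha<1$, with norm
$O(t^{-(d+\alpha)/2})$ as $t\to0$.

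His proof bounds the supremum of the density by a sublinear power of itself,
through a conditioned Fokker--Planck equation. This is of use only if the
supremum is already known to be finite. For the Galerkin approximations
finiteness is obtained from Malliavin calculus, H\"ormander's condition and
Norris' lemma, at the price of a hypoellipticity assumption on the noise. An
iteration then lowers the singularity at $t=0$, and a second estimate gives
H\"older continuity. The need for a priori finiteness is pointed out again
in~\cite{Rom2018}, where the method of~\cite{DebRom2014} is developed further
and reaches H\"older regularity for $d=1$.
\medskip

We avoid these steps by estimating a different function. After a rescaling,
the projection is a process $dX=b\,ds+d\beta$ on $[0,1]$, where $\beta$ is a
Brownian motion and $\E[|b_s|^q]\leq K^q$ with $q$ large. If $p_t$ is the heat
kernel, then
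\[
  g_s(y)=\E[p_{1-s}(y-X_s)],\qquad 0\leq s<1,
\]
is the density that $X_1$ would have if the drift were switched off at time
$s$. This function is smooth for trivial reasons, and it has no singularity
at $s=0$. Since $|\nabla p_1|\leq c\,p_1^{1-1/q}$, the inequality of H\"older
bounds its time derivative in terms of $g_s$ itself,
\[
  |\partial_sg_s|\leq cK(1-s)^{-\frac12-\frac d{2q}}\,g_s^{1-\frac1q},
\]
and the same is true with one more derivative in space. So the H\"older norm
of $g_s$ stays bounded as $s\uparrow1$. The law of $X_s$ is never required to
have a density, and as a by-product the hypoellipticity assumption
disappears, as was expected in~\cite{Rom2016}.
\medskip

Several ingredients come from earlier work. Switching off the drift near the
final time is the idea of~\cite{FouPri2010,DebRom2014}. Producing the power
$1-1/q$ by H\"older's inequality, and absorbing it, is the mechanism
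of~\cite{Rom2016}. An elliptic version of this mechanism appears in Bally and
Caramellino~\cite{BalCar2011}, who remove the a priori boundedness by
mollification. Ba\~nos and Kr\"uhner~\cite{BanKru2017} apply It\^o's formula
to a solution of a backward heat equation to get H\"older densities when
$d=1$ and the drift is adapted and bounded; their proof takes an upper bound
on the density as an input. Bogachev, R\"ockner and
Shaposhnikov~\cite{BogRocSha2006} prove, by iterating $L^p$ estimates, that a
Fokker--Planck equation preserves boundedness of the density if the drift is
integrable to a power larger than $d+2$ with respect to the solution. Our
contribution is to close the estimate directly on $g_s$. No result from these
papers is used in the proof.

\section{Main result}

\subsection{Notations}

We write $\pi_F$ for the orthogonal projection on a subspace $F$, and we
identify a $d$ dimensional subspace with $\R^d$ through an orthonormal basis.
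For $\alpha\in(0,1)$ we set
\[
  \|f\|_{\Ca}=\|f\|_\infty+[f]_\alpha,
  \qquad
  [f]_\alpha=\sup_{y\neq z}\frac{|f(y)-f(z)|}{|y-z|^\alpha}.
\]
Since $|f(y)-f(z)|\leq\min(2\|f\|_\infty,\|\nabla f\|_\infty|y-z|)$, we have
\begin{equation}\label{e:interpolation}
  [f]_\alpha\leq2\|f\|_\infty^{1-\alpha}\|\nabla f\|_\infty^\alpha.
\end{equation}
The heat kernel is $p_t(y)=(2\pi t)^{-d/2}e^{-|y|^2/(2t)}$. The value of a
constant $c$ may change from line to line.

\subsection{The Navier--Stokes equations}

Let $H$ be the space of real, square integrable, divergence free vector
fields on the torus with zero mean. With $\Pi_L$ the Leray projector, put
$A=-\Pi_L\Delta$ and $B(v)=\Pi_L((v\cdot\nabla)v)$. Given a Hilbert--Schmidt
operator $\cov:H\to H$ and a cylindrical Wiener process $W$ on $H$,
equation~\eqref{e:nse} takes the form
\begin{equation}\label{e:nseabs}
  du+(\nu Au+B(u))\,dt=\cov\,dW.
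\end{equation}

\subsubsection{Galerkin approximations}

Let $H_N\subset H$ consist of the fields with Fourier support in
$\{|k|\leq N\}$, and let $\pi_N=\pi_{H_N}$. The finite dimensional system
\begin{equation}\label{e:galerkin}
  du^N+(\nu Au^N+\pi_NB(u^N))\,dt=\pi_N\cov\,dW,\qquad u^N(0)\in H_N,
\end{equation}
has a unique global solution, see~\cite{Fla2008}. We consider the same
solutions of~\eqref{e:nseabs} as~\cite{Rom2016}.

\begin{definition}\label{d:sol}
  A solution of~\eqref{e:nseabs} starting at $x\in H$ is a limit in
  distribution, in $C([0,\infty);D(A)')$, of solutions $u^{N_k}$
  of~\eqref{e:galerkin}, where $N_k\uparrow\infty$ and the deterministic
  initial conditions $u^{N_k}(0)$ converge to $x$ in $H$.
\end{definition}

Of the convergence of $u^{N_k}$ we use only that $\pi_Fu^{N_k}(t)\to\pi_Fu(t)$
in distribution, for each $t$ and each subspace $F$ as below.

\subsection{Assumptions}

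We make two assumptions on the subspace $F\neq\{0\}$ of $H$:
\begin{gather}
  F\subset H_{N_0}\text{ for some }N_0,\label{a:finite}\\
  Q=\pi_F\cov\cov^\star\pi_F\text{ is invertible as an operator on }F.
    \label{a:nondegenerate}
\end{gather}

\begin{remark}
  In~\cite{Rom2016}, $F$ is spanned by finitely many elements of a Fourier
  basis, which implies~\eqref{a:finite}, and~\eqref{a:nondegenerate} is
  assumed. It is also required there that $\cov$ be diagonal in that basis
  and that the forced wave vectors generate $\mathbf{Z}^3$. We need neither
  condition. In particular we cover the example left open
  in~\cite[Remark~2.3]{Rom2016}, where only the multiples of one wave vector
  are forced.
\end{remark}

\subsection{Main result}

The following statement contains~\cite[Theorem~2.4]{Rom2016}.

\begin{theorem}\label{t:main}
  Let $\cov$ be Hilbert--Schmidt, let $F$ satisfy~\eqref{a:finite}
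  and~\eqref{a:nondegenerate}, and set $d=\dim F$. Let $u$ be a solution
  of~\eqref{e:nseabs} in the sense of Definition~\ref{d:sol}. Then for each
  $t>0$ the random variable $\pi_Fu(t)$ has a density $f_F(t)$ with respect
  to the Lebesgue measure on $F$, and for all $T>0$ and $\alpha\in(0,1)$,
  \[
    \sup_{t\in(0,T]}t^{\frac12(d+\alpha)}\|f_F(t)\|_{\Ca}<\infty.
  \]
  The bound depends only on $\nu$, $\cov$, $F$, $\alpha$, $T$ and
  $\|u(0)\|_H$.
\end{theorem}

The proof is completed in Section~\ref{s:holder}. Two standard facts, the
energy estimate and the stability of H\"older bounds under convergence in
distribution, are proved in the appendix.

\section{Formulation of the projected equation}\label{s:formulation}

For $N\geq N_0$, projecting~\eqref{e:galerkin} on $F$ gives
\begin{equation}\label{e:projected}
  d\pi_Fu^N=G(u^N)\,dt+\pi_F\cov\,dW,
  \qquad G(v)=-\pi_F(\nu Av+B(v)).
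\end{equation}
Every $\phi\in F$ is smooth, and an integration by parts yields
\[
  |\scalar{G(v),\phi}_H|
    \leq\nu\|A\phi\|_H\|v\|_H+\|\nabla\phi\|_\infty\|v\|_H^2.
\]
Letting $\phi$ run over a basis of $F$, we find a constant $c=c(\nu,F)$ such
that
\begin{equation}\label{e:drift}
  |G(v)|\leq c\,(1+\|v\|_H^2).
\end{equation}
By the energy estimate (Lemma~\ref{l:energy}), all moments of the drift
in~\eqref{e:projected} are therefore bounded, uniformly in $N$ and on bounded
time intervals. This is all that we need to know about the Navier--Stokes
equations.

\subsection{Integral formulation}

Let $q>1$, and consider any process in $\R^d$ of the form
\begin{equation}\label{e:ito}
  X_s=X_0+\int_0^sb_r\,dr+\beta_s,\quad s\in[0,1],
  \qquad
  K=\sup_{s\in[0,1]}\E[|b_s|^q]^{\frac1q}<\infty.
\end{equation}
Here $\beta$ is a standard Brownian motion for a filtration $(\mathcal F_s)$,
$b$ is progressively measurable and $X_0$ is $\mathcal F_0$-measurable.
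For $s<1$ the random variable $X_s+\beta_1-\beta_s$ has density
\[
  g_s(y)=\E[p_{1-s}(y-X_s)].
\]
Fix $y$ and $s<1$. On $[0,s]\times\R^d$ the function
$(r,x)\mapsto p_{1-r}(y-x)$ solves the backward heat equation and has bounded
derivatives. We apply It\^o's formula to it along $X$. The stochastic integral
has mean zero, so
\begin{equation}\label{e:integral}
  g_s(y)=g_0(y)+\int_0^sh_r(y)\,dr,
  \qquad
  h_r(y)=-\E[b_r\cdot\nabla p_{1-r}(y-X_r)].
\end{equation}
The next lemma is what allows us to compare $h_r$ with $g_r$.

\begin{lemma}\label{l:kernel}
  There is $c=c(d,q)$ such that, for $k=1,2$ and $t>0$,
  \[
    |D^kp_t|\leq c\,t^{-\frac k2-\frac d{2q}}\,p_t^{1-\frac1q}.
  \]
\end{lemma}
\begin{proof}
  Each derivative of $p_1$ is a polynomial times $p_1$, and a polynomial times
  $p_1^{1/q}$ is bounded. This is the case $t=1$. The general case follows
  from the scaling $p_t(y)=t^{-d/2}p_1(y/\sqrt t)$.
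\end{proof}

\section{H\"older regularity}\label{s:holder}

We first prove the estimate for the process~\eqref{e:ito}.
Theorem~\ref{t:main} will follow by a change of scale.

\begin{proposition}\label{p:holder}
  Let $\alpha\in(0,1)$ and $q>d/(1-\alpha)$, and let $X$ be as
  in~\eqref{e:ito}. Then $X_1$ has a density $f$, and
  \[
    \|f\|_{\Ca}\leq c\,(1+K^q),\qquad c=c(d,\alpha,q).
  \]
\end{proposition}
\begin{proof}
  Let $r<1$. H\"older's inequality gives
  \[
    \E\bigl[|b_r|\,p_{1-r}(y-X_r)^{1-\frac1q}\bigr]\leq K g_r(y)^{1-\frac1q}.
  \]
  We may differentiate $h_r$ under the expectation, since $b_r$ is integrable
  and $D^2p_{1-r}$ is bounded. Hence, by Lemma~\ref{l:kernel},
  \[
    |h_r|\leq cK(1-r)^{-\frac12-\frac d{2q}}g_r^{1-\frac1q},
    \qquad
    |\nabla h_r|\leq cK(1-r)^{-1-\frac d{2q}}g_r^{1-\frac1q}.
  \]
  By~\eqref{e:interpolation}, and since $1-r\leq1$,
  \begin{equation}\label{e:key}
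    \|h_r\|_{\Ca}\leq cK(1-r)^{-\theta}\|g_r\|_\infty^{1-\frac1q},
    \qquad
    \theta=\frac12\Bigl(1+\alpha+\frac dq\Bigr)<1.
  \end{equation}

  Fix $s<1$ and set $M=\sup_{r\leq s}\|g_r\|_{\Ca}$. Each $g_r$ is an average
  of translates of $p_{1-r}$, so $\|g_r\|_{\Ca}\leq\|p_{1-r}\|_{\Ca}$ and $M$
  is finite. From~\eqref{e:integral}, \eqref{e:key} and Young's inequality,
  \[
    M\leq\|p_1\|_{\Ca}+\frac{cK}{1-\theta}M^{1-\frac1q}
     \leq\|p_1\|_{\Ca}+\frac1q\Bigl(\frac{cK}{1-\theta}\Bigr)^q
       +\Bigl(1-\frac1q\Bigr)M.
  \]
  Thus $\|g_s\|_{\Ca}\leq M\leq c(1+K^q)$, with $c$ independent of $s$.
  Finally, $g_s$ is the density of $X_s+\beta_1-\beta_s$, which converges
  almost surely to $X_1$ as $s\uparrow1$. The bound passes to the limit by
  Lemma~\ref{l:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Fix $\alpha\in(0,1)$, $q>d/(1-\alpha)$ and $0<t\leq T$. Let $u^N$, with
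  $N=N_k$, be the approximations of Definition~\ref{d:sol}. We take $k$ large
  enough that $N\geq N_0$ and $\|u^N(0)\|_H\leq1+\|u(0)\|_H$. The constants
  below depend neither on $k$ nor on $t$.

  Put $L=(tQ)^{-1/2}$. By~\eqref{e:projected}, the process
  $X_s=L\pi_Fu^N(ts)$ has the form~\eqref{e:ito} with
  \[
    b_s=tL\,G(u^N(ts)),\qquad\beta_s=L\pi_F\cov W_{ts}.
  \]
  Indeed, $\beta$ is a Brownian motion with covariance $L(tQ)L=I$. Moreover
  $\|tL\|\leq c\sqrt T$, so that $K\leq c$ by~\eqref{e:drift} and
  Lemma~\ref{l:energy}. By Proposition~\ref{p:holder}, $X_1$ has a density $f$
  with $\|f\|_{\Ca}\leq c$. Therefore $\pi_Fu^N(t)=L^{-1}X_1$ has density
  $y\mapsto(\det L)f(Ly)$, whose norm in $\Ca$ is at most
  \[
    (\det L)(1+\|L\|^\alpha)\|f\|_{\Ca}
      \leq c\,t^{-\frac d2}(1+t^{-\frac\alpha2})
      \leq c\,t^{-\frac12(d+\alpha)}.
  \]
  As $k\to\infty$, Lemma~\ref{l:limit} gives the same bound for $\pi_Fu(t)$.
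\end{proof}

\begin{remark}
  The Galerkin approximations serve only to provide the moments of the energy.
  If $u$ is any martingale solution of~\eqref{e:nseabs}, possibly with a
  random initial condition, then $\pi_Fu$ satisfies~\eqref{e:projected}. The
  proof applies directly to $u$ as soon as
  $\sup_{t\leq T}\E[\|u(t)\|_H^{2q}]<\infty$ for some $q>d/(1-\alpha)$. In
  particular it applies to stationary solutions with this moment.
\end{remark}

\appendix
\section{Technical estimates}

\begin{lemma}\label{l:energy}
  Let $\sigma$ be the Hilbert--Schmidt norm of $\cov$. For $q\geq1$ and
  $t\geq0$, the solution of~\eqref{e:galerkin} with a deterministic initial
  condition satisfies
  \[
    \E[(1+\|u^N(t)\|_H^2)^q]\leq e^{2q^2\sigma^2t}(1+\|u^N(0)\|_H^2)^q.
  \]
\end{lemma}
\begin{proof}
  Let $Z=1+\|u^N\|_H^2$. Since $\scalar{B(v),v}_H=0$ and
  $\scalar{Av,v}_H\geq0$ for $v\in H_N$, It\^o's formula shows that the drift
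  of $Z^q$ is at most
  \[
    q\sigma^2Z^{q-1}+2q(q-1)Z^{q-2}\|\cov^\star u^N\|_H^2
      \leq2q^2\sigma^2Z^q.
  \]
  So $e^{-2q^2\sigma^2t}Z_t^q$ is a positive local supermartingale, and the
  claim follows from Fatou's lemma.
\end{proof}

\begin{lemma}\label{l:limit}
  Let $Y_n\to Y$ in distribution in $\R^d$. If each $Y_n$ has a density $f_n$
  with $\|f_n\|_{\Ca}\leq M$, then $Y$ has a density $f$ with
  $\|f\|_{\Ca}\leq M$.
\end{lemma}
\begin{proof}
  By the Arzel\`a--Ascoli theorem, a subsequence of $(f_n)$ converges locally
  uniformly to some $f\geq0$, and $\|f\|_{\Ca}\leq M$. For every continuous
  $\varphi$ with compact support, along this subsequence,
  $\E[\varphi(Y)]=\lim\int\varphi f_n=\int\varphi f$.
\end{proof}

\end{document}
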